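\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PSD}{\mathrm{PSD}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{{\intercal}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\im}{Im}

\title{Minor lifts of stable polynomials: a short proof by Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{minor lift} of a multiaffine polynomial is obtained by replacing each
monomial with the corresponding principal minor of a matrix. Blekherman, Kummer,
Sanyal, Shu and Sun proved that the minor lift of a homogeneous stable polynomial
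of degree $k$ is PSD-stable, and that its hyperbolicity cone contains all
$k$-locally PSD matrices. Their argument rests on the Borcea--Br\"and\'en theory
of stability preservers and on a theorem of G\r{a}rding. We give a short,
self-contained proof that uses neither. It is an induction on the size of the
matrix, in which one shifts a diagonal entry and takes a Schur complement. The
induction applies equally to complex inhomogeneous polynomials and to
nonsymmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C_+$ be the open upper half-plane. A polynomial $p\in\C[x_1,\dots,x_n]$ is
\emph{stable} if it has no zero in $\C_+^n$. A real homogeneous polynomial $f$ is
\emph{hyperbolic} with respect to a real point $b$ if $f(b)\neq0$ and, for each
real point $a$, all roots of $t\mapsto f(a-tb)$ are real. The points $a$ for
which none of these roots is negative make up the \emph{hyperbolicity cone}.
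Hyperbolicity goes back to G\r{a}rding; see \cite{Garding}, and see \cite{Wagner}
for a survey of stability.

For polynomials in the entries of a symmetric matrix, the role of $\C_+^n$ is
played by the \emph{Siegel upper half-plane}. It consists of the matrices
$A+\ii B$ with $A,B$ real symmetric and $B$ positive definite, and a polynomial
without zeros there is called \emph{PSD-stable} \cite{JT}. The basic example is
the determinant, which restricts on diagonal matrices to the stable polynomial
$x_1\cdots x_n$. More generally, the sum of all principal $k\times k$ minors is
PSD-stable and restricts to the $k$-th elementary symmetric polynomial.

Blekherman, Kummer, Sanyal, Shu and Sun \cite{BKSSS} found the general fact
behind these examples: a homogeneous linear combination of principal minors is
PSD-stable as soon as its restriction to the diagonal is stable. The purpose of
this note is to derive their theorem directly from the definitions and Schur's
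determinant formula. The next section gives the precise statements and compares
the two proofs.

\section{The results in detail}

Write $[n]=\{1,\dots,n\}$, and let $X_J$ be the principal submatrix of $X$ with
rows and columns in $J\subseteq[n]$. We set $\det(X_\emptyset)=1$. Following
\cite{BKSSS}, the \emph{minor lift map} $\Phi$ is the linear map on multiaffine
polynomials given by
\[
    p=\sum_{J\subseteq[n]}a_J\prod_{j\in J}x_j
    \quad\longmapsto\quad
    \Phi(p)=\sum_{J\subseteq[n]}a_J\det(X_J)\,.
\]
The minor lifts of $p,q,r$ are denoted by $P,Q,R$.

\subsection{Stability of the minor lift}
Let $\PSD_k$ be the cone of \emph{$k$-locally PSD} matrices, that is, of real
symmetric $n\times n$ matrices whose principal $k\times k$ submatrices are all
positive semidefinite. Let $H(P)$ be the hyperbolicity cone of $P$ with respect
to the identity matrix $I$, taken in the space of real symmetric matrices.

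\begin{theorem}[{\cite[Thm.~2.1]{BKSSS}}]\label{thm:main}
Suppose that $p\in\R[x_1,\dots,x_n]$ is multiaffine, stable and homogeneous of
degree $k$. Then $P=\Phi(p)$ is PSD-stable, it is hyperbolic with respect to
every positive definite matrix, and $\PSD_k\subseteq H(P)$.
\end{theorem}

Conversely, if $P$ is PSD-stable, then $p(x)=P(\Diag(x))$ is clearly stable. This
gives the one-to-one correspondence of \cite{BKSSS}.

We want to argue by induction, substituting a number in $\C_+$ for $x_n$. The
resulting polynomial is in general neither real nor homogeneous, so we drop both
hypotheses. Symmetry of the matrix turns out to be unnecessary as well. Put
\[
    \U_n\ :=\ \bigl\{Z\in\C^{n\times n} :
    \im(\xi^*Z\xi)>0\text{ for all nonzero }\xi\in\C^n\bigr\}\,.
\]
If $A$ and $B$ are real symmetric, then $\im(\xi^*(A+\ii B)\xi)=\xi^*B\xi$. Hence
the symmetric matrices in $\U_n$ form the Siegel upper half-plane.

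\begin{theorem}\label{thm:complex}
If $p\in\C[x_1,\dots,x_n]$ is multiaffine and stable, then $P(Z)\neq0$ for all
$Z\in\U_n$.
\end{theorem}

The proof, in Section~\ref{sec:schur}, comes down to the identity
\eqref{eq:key}, which expresses $P(Z)$ as a nonzero multiple of the minor lift of
$\partial p/\partial x_n$ evaluated at a point of $\U_{n-1}$.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:cone}.

\subsection{Relation to earlier work}
The only previous proof of Theorem~\ref{thm:main} that we know is the one in
\cite[\S3]{BKSSS}. It writes $P(\Diag(x)+A)$ as a differential operator applied
to the stable polynomial $\det(\Diag(x)+A)$. The operator is given by the dual of
$p$, which is stable by \cite[Prop.~4.2]{COSW}, and so it preserves stability by
a theorem of Borcea and Br\"and\'en \cite[Thm.~1.3]{BB}. To get from diagonal
directions to all positive definite ones, that proof then invokes the same-phase
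theorem \cite[Thm.~6.1]{COSW} and G\r{a}rding's theorem on changing the direction
of hyperbolicity \cite{Garding}. The proof below relies on none of these results.
Nor does it use the Lieb--Sokal lemma, the Grace--Walsh--Szeg\H{o} theorem or
Hurwitz's theorem, on which the theory of stability preservers is built.

Several of its ingredients are known. Lemmas~\ref{lem:schur} and~\ref{lem:coeff}
are standard and are proved here for completeness. The observation that
$\im(r/q)\ge0$ when $x_nq+r$ is stable is familiar from proofs of the Lieb--Sokal
lemma \cite[Lemma~2.3]{LS}; see \cite[Lemma~3.2]{Wagner} and, for general cones,
\cite[\S3]{CGT}. The case $r=0$ of \eqref{eq:key} appears in
\cite[\S7.2]{BKSSS}, where it is applied to spectral containment. What we add is
that the term $r$ can be absorbed into one diagonal entry without leaving $\U_n$,
so that this special case already yields the whole theorem.

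Two recent papers treat neighboring questions. Zhang \cite{Zhang} shortens the
proof of the hyperbolic Fischer--Hadamard inequality of \cite{BKSSS}, in which
PSD-stability is a hypothesis. Sra \cite{Sra} also argues one row and column at a
time, in order to show that hyperbolicity cones of mixed determinants are
spectrahedral; he takes hyperbolicity itself from work of Borcea and Br\"and\'en.

\section{The Minor Lift Map and Schur Complements}\label{sec:schur}

This section contains the proof of Theorem~\ref{thm:complex}. For $n\ge2$ we
split off the last index of a matrix $Z$ and of a multiaffine polynomial $p$ by
writing
\begin{equation}\label{eq:split}
    Z=\begin{pmatrix}M&u\\ v^\T&z\end{pmatrix}
    \qquad\text{and}\qquad
    p=x_nq+r\,,
\end{equation}
where $z\in\C$ and $q,r\in\C[x_1,\dots,x_{n-1}]$. We need one elementary fact
about each decomposition.

\begin{lemma}\label{lem:schur}
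Let $Z\in\U_n$ and let $w\in\C$ satisfy $\im w\ge\im z$. Then $w\neq0$, and both
$M$ and $M-uv^\T/w$ lie in $\U_{n-1}$.
\end{lemma}

\begin{proof}
Let $W$ be the matrix $Z$ with its corner entry $z$ replaced by $w$. Since
$\xi^*W\xi=\xi^*Z\xi+(w-z)|\xi_n|^2$, we have $W\in\U_n$. Taking $\xi=(0,1)$
shows that $\im w>0$. For nonzero $\eta\in\C^{n-1}$, the choices $\xi=(\eta,0)$
and $\xi=(\eta,-v^\T\eta/w)$ turn $\xi^*W\xi$ into $\eta^*M\eta$ and
$\eta^*(M-uv^\T/w)\eta$, respectively. So both numbers lie in $\C_+$.
\end{proof}

\begin{lemma}\label{lem:coeff}
If $p$ is stable, then $q$ is stable or $q=0$.
\end{lemma}

\begin{proof}
Suppose that $q(a)=0$ with $a\in\C_+^{n-1}$, and let $a(t)$ be obtained by adding
$t$ to one chosen coordinate of $a$. As $q$ and $r$ are multiaffine,
$q(a(t))=\alpha t$ and $r(a(t))=\beta t+\gamma$ for some
$\alpha,\beta,\gamma\in\C$. If $\alpha\neq0$, take $s\in\C_+$ of large modulus
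and $t=-\gamma/(\alpha s+\beta)$. Then $a(t)\in\C_+^{n-1}$ and $p(a(t),s)=0$,
contradicting stability. Hence $\alpha=0$, so a zero of $q$ in $\C_+^{n-1}$
remains a zero when any one coordinate is changed. Changing the coordinates one
after another, we see that $q$ vanishes on all of $\C_+^{n-1}$, and thus $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
We use induction on $n$. For $n=1$ we have $P=p$ and $\U_1=\C_+$. Let $n\ge2$ and
$Z\in\U_n$, with notation as in \eqref{eq:split}. By Lemma~\ref{lem:schur},
$M\in\U_{n-1}$. For each $s\in\C_+$ the polynomial
$sq+r=p(x_1,\dots,x_{n-1},s)$ is stable, so by induction
\begin{equation}\label{eq:pencil}
    s\,Q(M)+R(M)\neq0\qquad\text{for all }s\in\C_+\,.
\end{equation}
If $q=0$, this gives $P(Z)=R(M)\ne0$. Otherwise $q$ is stable by
Lemma~\ref{lem:coeff}, and by induction $Q$ has no zero in $\U_{n-1}$. We may
therefore define
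\[
    c:=R(M)/Q(M)\qquad\text{and}\qquad w:=z+c\,.
\]
By \eqref{eq:pencil} we have $-c\notin\C_+$. Thus $\im w\ge\im z$, and
Lemma~\ref{lem:schur} gives $w\neq0$ and $N:=M-uv^\T/w\in\U_{n-1}$.

For $J\subseteq[n-1]$, linearity of the determinant in the last row, followed by
Schur's formula, yields
\[
    \det(Z_{J\cup\{n\}})+c\det(M_J)
    \ =\ \det\begin{pmatrix}M_J&u_J\\ v_J^\T&w\end{pmatrix}
    \ =\ w\det(N_J)\,.
\]
Multiply by the coefficient of $\prod_{j\in J}x_j$ in $q$ and sum over $J$. Since
$c\,Q(M)=R(M)$, the left-hand sides add up to $\Phi(x_nq)(Z)+R(M)=P(Z)$.
Therefore
\begin{equation}\label{eq:key}
    P(Z)\ =\ w\,Q(N)\,,
\end{equation}
and both factors on the right are nonzero.
\end{proof}

\begin{remark}
Let $p$ be any multiaffine polynomial, stable or not. If $p$ omits the value
$\lambda$ on $\C_+^n$, then Theorem~\ref{thm:complex} applied to $p-\lambda$
shows that $P$ omits $\lambda$ on $\U_n$. Hence $P(\U_n)=p(\C_+^n)$: every value
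of a minor lift on $\U_n$ is already attained at a diagonal matrix in $\U_n$.
\end{remark}

\section{Hyperbolicity and Locally PSD Matrices}\label{sec:cone}

We now return to real homogeneous polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\U_n$ contains the Siegel upper half-plane, $P$ is PSD-stable by
Theorem~\ref{thm:complex}. Let $A$ and $B$ be real symmetric with $B$ positive
definite. Then $\ii^kP(B)=P(\ii B)\neq0$, and $P(A-tB)\neq0$ whenever $\im t<0$.
The nonreal roots of a real polynomial come in conjugate pairs, so $P(A-tB)$ has
only real roots. Thus $P$ is hyperbolic with respect to $B$.

Having no zero on the convex cone of positive definite matrices, $P$ has constant
sign there. After replacing $p$ by $-p$ if necessary, we get by continuity that
$P\ge0$ on all positive semidefinite matrices. For $|J|=k$, the coefficient $a_J$
of $p$ is the value of $P$ at the diagonal matrix with ones in the positions $J$
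and zeros elsewhere. So the $a_J$ are nonnegative, and they are not all zero. If
$A\in\PSD_k$ and $t<0$, then $(A-tI)_J$ is positive definite for every $J$ of
size $k$, whence
\[
    P(A-tI)\ =\ \sum_{|J|=k}a_J\det\bigl((A-tI)_J\bigr)\ >\ 0\,.
\]
Therefore $P(A-tI)$ has no negative root, which means that $A\in H(P)$. (This
last step is the same as in \cite{BKSSS}.)
\end{proof}

\section{An open problem}

A remark in \cite[\S3]{BKSSS} points out that Theorem~\ref{thm:main} has an
analogue for Lorentzian polynomials, by way of a preserver theorem of Br\"and\'en
and Huh \cite[Thm.~3.2]{BH}. Our induction substitutes nonreal numbers for the
variables and so does not apply in that setting. Is there an equally direct proof
of the Lorentzian statement?

\begin{thebibliography}{10}

\bibitem{BKSSS}
G.~Blekherman, M.~Kummer, R.~Sanyal, K.~Shu, and S.~Sun,
\emph{Linear principal minor polynomials: hyperbolic determinantal inequalities
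and spectral containment}, Int. Math. Res. Not. IMRN (2023). Numbering refers to
arXiv:2112.13321.

\bibitem{BB}
J.~Borcea and P.~Br\"and\'en,
\emph{Multivariate P\'olya--Schur classification problems in the Weyl algebra},
Proc. Lond. Math. Soc. (3) \textbf{101} (2010), 73--104.

\bibitem{BH}
P.~Br\"and\'en and J.~Huh,
\emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem{COSW}
Y.-B. Choe, J.~G. Oxley, A.~D. Sokal, and D.~G. Wagner,
\emph{Homogeneous multivariate polynomials with the half-plane property},
Adv. in Appl. Math. \textbf{32} (2004), 88--187.

\bibitem{CGT}
G.~Codenotti, S.~Gardoll, and T.~Theobald,
\emph{Combinatorics and preservation of conically stable polynomials},
arXiv:2206.10913 (2022).

\bibitem{Garding}
L.~G\r{a}rding,
\emph{An inequality for hyperbolic polynomials},
J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{JT}
T.~J\"orgens and T.~Theobald,
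\emph{Conic stability of polynomials}, Res. Math. Sci. \textbf{5} (2018);
arXiv:1711.07296.

\bibitem{LS}
E.~H. Lieb and A.~D. Sokal,
\emph{A general Lee--Yang theorem for one-component and multicomponent
ferromagnets}, Comm. Math. Phys. \textbf{80} (1981), 153--179.

\bibitem{Sra}
S.~Sra,
\emph{The generalized Lax conjecture holds for mixed determinants},
arXiv:2611.40757 (2026).

\bibitem{Wagner}
D.~G. Wagner,
\emph{Multivariate stable polynomials: theory and applications},
Bull. Amer. Math. Soc. \textbf{48} (2011), 53--84.

\bibitem{Zhang}
T.~Zhang,
\emph{Schur--Horn type inequalities for hyperbolic polynomials},
arXiv:2601.10602 (2026).

\end{thebibliography}

\end{document}
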